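\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\title{ACIM instability of piecewise expanding maps\\ is always metastability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study piecewise $C^{1+\alpha}$ expanding maps of the interval and piecewise affine expanding maps in any dimension. We assume only bounds on the number of pieces and facets, on the expansion and on the distortion. This class admits no uniform Lasota--Yorke inequality. We prove that the number of ergodic absolutely continuous invariant measures (ACIMs) is nevertheless bounded in terms of these data alone. We then describe the ACIMs of an arbitrary convergent sequence of such maps. Along a subsequence, the phase space splits into boundedly many almost invariant sets. On each of them the ACIMs converge either to an ergodic ACIM of the limit map or to a rectifiable measure of lower dimension, which for interval maps has finite support. The transitions between these sets converge to jump Markov processes on a finite hierarchy of time scales. This answers, for the stationary process, a question of B\'alint and Kom\'alovics. The main tool is a growth lemma that needs no complexity assumption.
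\end{abstract}

\section*{Introduction}

Let piecewise expanding maps $T_n$ converge to $T$, and let $\mu_n$ be an absolutely continuous invariant probability measure (ACIM) of $T_n$. If the maps share a Lasota--Yorke inequality, then every limit of the $\mu_n$ is an ACIM of $T$ \cite{K82}. This paper describes what happens when they do not.

The first example is Keller's W-shaped map \cite{K82}, whose perturbations can have ACIMs converging to a point mass at a turning fixed point. Keller conjectured that shrinking invariant neighborhoods of periodic critical points are the only cause of such instability. The piecewise linear families of \cite{EM,LGBPE,Li} showed that almost invariant neighborhoods suffice, and that the limit can be a nontrivial convex combination of the ACIM and a point mass. Localization under random perturbations was studied in \cite{BlK}.

B\'alint and Kom\'alovics \cite{BK} explained these examples by \emph{metastability}. In the classical metastable setting \cite{KL,GHW,DW}, the limit map has several invariant intervals, the perturbation opens small holes between them, and the slow motion converges to a jump Markov process. In \cite{BK} such a limit is obtained for $C^2$ families that unfold turning fixed points, with a shrinking interval around each such point as a \emph{localized state}. The other critical orbits must be nonperiodic and avoid these points, and the transition rates are of first order in the parameter. Question 2 of \cite{BK} asks whether the picture is general. Is convergence to a nontrivial combination of the ACIM and a singular measure always equivalent to the emergence of a jump Markov process, whose localized states are finite critical orbits?

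We show that it is, for the stationary process and along subsequences. We assume nothing about the critical orbits or the rates, and the perturbation may create new branches. We also prove the corresponding result for piecewise affine maps in every dimension $d$. There, a localized state can have any of the dimensions $0,\dots,d-1$.

In higher dimension a more basic problem comes first. Li and Yorke \cite{LY} bounded the number of ergodic ACIMs of an interval map by the number of its critical points. Tsujii \cite{Ts} proved that each piecewise affine expanding map has a finite, nonzero number of them. But G\'ora, Boyarsky and Proppe \cite{GBP} showed that for planar piecewise expanding maps the partition alone does not bound this number. The bounds we know of require a product structure \cite{GBP}, or depend on Lasota--Yorke constants obtained when expansion dominates complexity \cite{Sa}; see \cite{BG} for a discussion of the problem. We prove that for piecewise affine maps the dimension, the number of pieces and facets, and the expansion constant suffice.

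We work on the Hofbauer tower \cite{Ho,K89,Bu99}, in the language of standard pairs \cite{CD}. Limits of towers for families of interval maps were studied by Dobbs and Todd \cite{DT}, under a hypothesis on critical relations that excludes Keller's example. A classical growth lemma says that the images of a small set are large most of the time, and in our class this is not uniformly true. We prove instead that, most of the time, they are \emph{determined by a bounded part of the past}, however small they are. For $d\ge2$ this rests on a combinatorial lemma about products of finitely many matrices. Like the multiplicity estimate of \cite{Ts}, it is proved by an induction on dimension, but it needs no lower bound on the distances or angles between singularities.

Sections \ref{s:ass} and \ref{s:res} contain the assumptions and the results. The growth lemma is proved in Section \ref{s:tools}, and the three theorems in Sections \ref{s:p1}, \ref{s:p2} and \ref{s:p3}. Section \ref{s:ex} gives examples, and Section \ref{s:con} discusses the scope of the results and two open questions.

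We write $|A|$ for the Lebesgue measure of a set $A$, and $s_n\ll s_n'$ if $s_n/s_n'\to0$. A \emph{polytope} is always nonempty, bounded, open and convex.

\section{Assumptions}\label{s:ass}

\subsection*{The maps}

Fix $d\ge1$, $m\ge2$, $\lambda>1$, $\alpha\in(0,1]$ and $H\ge0$, with $H=0$ if $d\ge2$. The phase space is a compact set $X\subset\R^d$, normalized so that $0\in X$ and $\operatorname{diam}X\le1$. Let $\cE$ be the class of maps $T$ with the following two properties.

\begin{enumerate}[label=(C\arabic*),start=0]
\item $X$ is the union of the closures of at most $m$ disjoint polytopes $P_i$, the \emph{pieces}. Each has at most $m$ facets, and $T(P_i)\subset X$.
\item If $d\ge2$, then $Tx=A_ix+b_i$ on $P_i$, with $\|A_i^{-1}\|\le\lambda^{-1}$. If $d=1$, then $T$ is $C^1$ on $P_i$, $|T'|\ge\lambda$, and $|\log(T'(x)/T'(y))|\le H|Tx-Ty|^\alpha$ for $x,y\in P_i$.
\end{enumerate}

A constant is \emph{uniform} if it depends only on $d,m,\lambda,\alpha,H$ and on any parameters named with it.

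\subsection*{The perturbation}

\begin{enumerate}[label=(C\arabic*),start=2]
\item The maps $T_n,T\in\cE$ act on the same $X$, $T_n\to T$ Lebesgue almost everywhere, and $\mu_n$ is an ACIM of $T_n$.
\end{enumerate}

We pass to a subsequence along which the number of pieces is constant and their closures $\overline{P_{n,i}}$ converge in the Hausdorff metric. Some pieces may collapse. The singular sets $S_n=\bigcup_i\partial P_{n,i}$ then converge to a closed null set $S$. On $X\setminus S$ the maps $T_n$ are locally equi-Lipschitz, so they converge locally uniformly. We take this limit as our version of $T$. Since $T$ is nonsingular, $T_n^t\to T^t$ almost everywhere for every $t$.

Every family in Question 2 of \cite{BK} satisfies (C0)--(C2) along any sequence of small parameters tending to zero.

\section{Results}\label{s:res}

\subsection{The number of ACIMs}

\begin{theorem}\label{t:count}
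There is a uniform constant $N_*$ such that, for every $T\in\cE$ and every $p\ge1$, the map $T^p$ has at most $N_*$ ergodic ACIMs.
\end{theorem}

So $N_*$ bounds both the number of ergodic ACIMs of $T$ and the sum of their periods. The new case is $d\ge2$.

\subsection{Limit measure}

\begin{theorem}\label{t:limit}
Assume (C0)--(C2). Along a subsequence there are $r\le N_*$, weights $\pi_j>0$, probability measures $\nu_j$ and measurable partitions $X=X_{n,1}\sqcup\dots\sqcup X_{n,r}$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $\mu_n(X_{n,j})\to\pi_j$, $\ \mu_n(X_{n,j}\triangle T_n^{-1}X_{n,j})\to0$, and $\mu_n(\,\cdot\mid X_{n,j})\to\nu_j$ weakly. In particular $\mu_n\to\sum_j\pi_j\nu_j$.
\item For every $f\in C(X)$,
\[
\lim_{L\to\infty}\limsup_{n\to\infty}\int_{X_{n,j}}\Big|\frac1L\sum_{t<L}f\circ T_n^t-\nu_j(f)\Big|\,d\mu_n=0 .
\]
\item Each state $j$ is of one of two types.
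\begin{itemize}
\item \emph{Extended:} $\nu_j$ is an ergodic ACIM of $T$, and $\mu_n(\,\cdot\mid X_{n,j})\to\nu_j$ in total variation. Different extended states have different measures.
\item \emph{Localized:} for some integer $0\le k<d$, the measure $\nu_j$ is carried by countably many $k$-dimensional convex sets and is absolutely continuous with respect to $k$-dimensional Hausdorff measure. Moreover $\nu_j(S)>0$.
\end{itemize}
\item If $d=1$, every localized $\nu_j$ has finite support. If in addition no piece collapses, this support is a union of cycles of the two-valued map $x\mapsto\{T(x-),T(x+)\}$, each of which meets $S$.
\end{enumerate}
\end{theorem}

\subsection{Jump Markov process}

We keep the subsequence of Theorem \ref{t:limit} and put $z_n(x)=j$ for $x\in X_{n,j}$. For nonempty $J\subset\{1,\dots,r\}$ let $\pi_J=\sum_{j\in J}\pi_j$ and $\nu_J=\pi_J^{-1}\sum_{j\in J}\pi_j\nu_j$.

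\begin{definition}\label{d:emerge}
Let $\cP$ be a partition of $\{1,\dots,r\}$, and let $(Y_t)_{t\ge0}$ be a stationary jump Markov process on $\cP$ with distribution $(\pi_J)_{J\in\cP}$. We say that $Y$ \emph{emerges on the time scale} $s_n\to\infty$ if, for $x$ distributed according to $\mu_n$:
\begin{enumerate}[label=(\roman*)]
\item the block of $\cP$ containing $z_n(T_n^{\lfloor ts_n\rfloor}x)$ converges to $Y_t$ in finite-dimensional distributions;
\item for every $f\in C(X)$, the process $s_n^{-1}\sum_{u<ts_n}f(T_n^ux)$ converges in law to $\int_0^t\nu_{Y_u}(f)\,du$, in the locally uniform topology.
\end{enumerate}
\end{definition}

\begin{theorem}\label{t:markov}
Assume (C0)--(C2).
\begin{enumerate}[label=(\alph*)]
\item On every time scale $s_n\to\infty$, a jump Markov process, possibly with zero rates, emerges along a subsequence.
\item Suppose that the $\mu_n$ are ergodic. Along a subsequence there are $l\le r-1$ time scales $1\ll s_n^{(1)}\ll\dots\ll s_n^{(l)}$ and partitions $\cP_0,\dots,\cP_l$, each strictly coarser than the previous one, where $\cP_0$ consists of singletons and $\cP_l$ has one block. On the scale $s_n^{(a)}$ there emerges a jump Markov process on $\cP_{a-1}$ whose communicating classes are the blocks of $\cP_a$.
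\end{enumerate}
\end{theorem}

The generator on the scale $s_n^{(a)}$ determines the ratios of the weights within each communicating class. Hence the $l$ generators together determine all the $\pi_j$. This is the general form of the hole ratio formulas of \cite{GHW,BK}. For similar hierarchies in sequences of finite Markov chains, see \cite{LX}.

\begin{corollary}\label{c:q2}
Assume (C0)--(C2). Suppose that $T$ has a unique ACIM $\mu$, and that the $\mu_n$ are ergodic and converge weakly. Then the limit is $\beta\mu+(1-\beta)\nu$ with $\beta\in[0,1]$, where $\nu$ is singular, and finitely supported if $d=1$. We have $0<\beta<1$ if and only if, along a subsequence and on some time scale, there emerges a jump Markov process in which the extended state forms a block by itself and has a positive jump rate.
\end{corollary}

Together with Theorem \ref{t:limit}(d), this answers Question 2 of \cite{BK} in the sense of Definition \ref{d:emerge}. The positivity assumption on the density made there is not needed.

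\section{The tools}\label{s:tools}

Throughout this section $T\in\cE$.

\subsection{Standard pairs and levels}

Put $H'=H/(1-\lambda^{-\alpha})$ and $\tau=e^{H'}$. A probability density $\rho$ on a polytope $K\subset X$ is \emph{standard} if $\rho(x)\le e^{H'|x-y|^\alpha}\rho(y)$ for all $x,y\in K$. We then call $(K,\rho)$ a \emph{standard pair}. Thus $\tau^{-1}\le|K|\rho\le\tau$, and $\rho$ is constant if $d\ge2$. The standard densities on $K$ form a convex set, compact in the uniform norm. Since $H'\lambda^{-\alpha}+H=H'$, conditioning a standard pair on a piece and pushing it forward gives a standard pair.

Given a standard pair, choose $x_0$ with density $\rho$. Let $x_t=T^tx_0$, let $P_{w_t}$ be the piece containing $x_t$, and put
\[
K_0=K,\qquad K_{t+1}=T(K_t\cap P_{w_t}),\qquad \xi_t=\log\frac{|K_{t+1}|}{|K_t|}.
\]
Given $w_0,\dots,w_{t-1}$, the point $x_t$ has a standard density on $K_t$. As $|K_{t+1}|\ge|K_t\cap P_{w_t}|$, we get
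\begin{equation}\label{e:tail}
\PP(\xi_t<-u)\le\tau me^{-u}.
\end{equation}

Let $C_q(x)$ be the cylinder of points that visit the same first $q$ pieces as $x$. It is a polytope of diameter at most $\lambda^{-q}$. Let $\cD_q$ be the collection of all polytopes $T^pC_p(x)$ with $1\le p\le q$, so that $\#\cD_q\le2m^q$.

The \emph{level} $a_t$ is the least $q\in[1,t]$ with $K_t=T^qC_q(x_{t-q})$, and $a_t=\infty$ if there is none. If $a_t\le q$, then $K_t\in\cD_q$. The sets $T^qC_q(x_{t-q})$ decrease with $q$ and contain $K_t$. Hence, for $t\ge q$,
\begin{equation}\label{e:level}
a_t\le q\iff C_q(x_{t-q})\subset K_{t-q}.
\end{equation}

\subsection{A combinatorial lemma}

Let $G\subset\Z$, and let $(y_t)_{t\in G}$ be vectors in a Euclidean space. Suppose that for each $u\ge1$ we are given a set $\mathcal B_u$ of at most $m^u$ linear maps of norm at most $3$. We call $y$ \emph{outgoing} if for all $t<t'$ in $G$ there is $B\in\mathcal B_{t'-t}$ with $y_t=By_{t'}$. We call it \emph{incoming} if the same holds with $y_{t'}=By_t$. Each sequence below comes with one of these two types specified.

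For a subspace $E$, let $|y|_E$ be the norm of the orthogonal projection of $y$ to $E$. A pair $t<t'$ is \emph{$\Gamma$-ordered} for $(y,E)$ if $|y_t|_E\le\Gamma|y_{t'}|_E$ in the outgoing case, and if $|y_{t'}|_E\le\Gamma|y_t|_E$ in the incoming case.

\begin{lemma}\label{l:ramsey}
For all $b,l\ge1$ there is $\Gamma=\Gamma(b,l)$ with the following property. For all $N\ge1$ and $\eta>0$ there is $L_0=L_0(b,l,m,N,\eta)$ such that the following holds. Let $G$ be a subset of an interval of $L\ge L_0$ integers, with $\#G\ge\eta L$. Let $y^i$ be at most $l$ outgoing or incoming sequences on $G$, in spaces of dimension at most $b$, and let $E_i$ be subspaces of these spaces. Then some pair $t<t'$ in $G$ with $t'-t\ge N$ is $\Gamma$-ordered for every $(y^i,E_i)$.
\end{lemma}

It is important that $\Gamma$ depends neither on $N$ and $\eta$ nor on the matrices.

\begin{proof}
We show by induction on $c\le bl$ that $\Gamma_c=6\sqrt b\,(4\sqrt b)^c$ works when $\sum_i\operatorname{codim}E_i\le c$. For $c=0$ every pair is $3$-ordered.

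Let $c\ge1$. List $G$ as $t_1<t_2<\cdots$ and consider the pairs $(t_k,t_{k+N})$. Their gaps are at least $N$ and add up to at most $NL$. Put $U=\lceil4N/\eta\rceil$. If $L\ge U$, at least $\eta L/2$ of these pairs have gap at most $U$. We may assume that each of them fails to be $6\sqrt b$-ordered for some $(y,E)=(y^i,E_i)$, since otherwise we are done.

Write the elements of such a pair as $s$ and $s+u$, with $u>0$ if $y$ is outgoing and $u<0$ if it is incoming. Then, for some $B\in\mathcal B_{|u|}$,
\[
y_s=By_{s+u},\qquad |y_s|_E>6\sqrt b\,|y_{s+u}|_E .
\]
In a fixed orthonormal basis of $E$ choose $e$ with $|\langle e,y_s\rangle|\ge|y_s|_E/\sqrt b$. Write $B^*e=e'+e''$ with $e'\in E$ and $e''\perp E$. Both vectors have norm at most $3$. We have
\[
\langle e,y_s\rangle=\langle e',y_{s+u}\rangle+\langle e'',y_{s+u}\rangle,\qquad
|\langle e',y_{s+u}\rangle|\le3|y_{s+u}|_E<\frac{|y_s|_E}{2\sqrt b}.
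\]
So $|\langle e'',y_{s+u}\rangle|$ lies between $|y_s|_E/(2\sqrt b)$ and $\frac32|y_s|_E$. In particular $e''\ne0$, and $E'=E\oplus\R e''$ satisfies
\begin{equation}\label{e:swap}
\frac1{2\sqrt b}\,|y_s|_E\le|e''|\,|y_{s+u}|_{E'}\le2|y_s|_E .
\end{equation}

There are at most $lUm^Ub$ choices of $(i,u,B,e)$. One choice is therefore shared by a set $G'\subset G$ of at least $\eta'L$ times $s$, where $\eta'=\eta/(2lUm^Ub)$. On $G'$ the vector $e''$ and the space $E'$ are fixed. Restrict all sequences to $G'$, and replace $(y^i,E_i)$ by the sequence $s\mapsto y^i_{s+u}$, which has the same type, and the space $E'$. The total codimension has dropped. For large $L$, the induction hypothesis gives a $\Gamma_{c-1}$-ordered pair in $G'$ with gap at least $N$. Apply \eqref{e:swap} at both of its elements. The factor $|e''|$ cancels, and the pair is $\Gamma_c$-ordered for the original data.
\end{proof}

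\subsection{A Growth lemma}

We first show that a high level forces the volume of $K_t$ to grow.

\begin{lemma}\label{l:slow}
For $\varepsilon\in(0,1)$ and $N\ge1$ there is a uniform $M\ge N$ such that, for every standard pair and every $n$,
\[
\sum_{M\le t<n}\PP(\Omega_t)\le\varepsilon n,\qquad
\Omega_t=\big\{a_t>M,\ \ |K_t|\le\lambda^{u/2}|K_{t-u}|\text{ for all }N\le u\le M\big\}.
\]
\end{lemma}

\begin{proof}
Let $d=1$. On $\Omega_t$ the cylinder $C=C_M(x_{t-M})$ contains an endpoint of $K_{t-M}$, by \eqref{e:level}. Also
\[
|C\cap K_{t-M}|\le\lambda^{-M}|K_t|\le\lambda^{-M/2}|K_{t-M}|.
\]
Given $K_{t-M}$ there are at most two such cylinders. So $\PP(\Omega_t)\le2\tau\lambda^{-M/2}$, which suffices. From now on let $d\ge2$.

\emph{Step 1: deep points.} Put $\delta=\varepsilon/(2d(d+1))$. Call $t$ \emph{deep} if $x_t+\delta(K_t-K_t)\subset K_t$. A convex body $K$ with centroid $0$ satisfies $-K\subset dK$. So $x+\delta(K-K)\subset K$ for all $x\in(1-(d+1)\delta)K$. As $x_t$ is uniformly distributed in $K_t$, each $t$ is deep with probability at least $1-\varepsilon/2$. It remains to show that, along \emph{every} orbit, there are at most $\varepsilon n/2$ deep times $t\in[M,n)$ at which $\Omega_t$ holds.

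\emph{Step 2: constraints.} Describe $K_0$ and each piece by fixed affine inequalities $\ell>0$, one for each facet. For $s<t$, compose the defining functions of $P_{w_s}$ with the affine inverse branch that sends $x_t$ to $x_s$. We call the results the \emph{constraints of age $t-s$} at time $t$. Transport the defining functions of $K_0$ in the same way, and give them age $t+1$. Then $K_t$ is the set where all constraints are positive, and $T^qC_q(x_{t-q})$ is the set where those of age at most $q$ are positive. The constraints of age at most $q$ belong to a set of at most $m^{q+2}$ affine functions that depends only on $T$.

To a constraint $\ell$ associate the vector $v=\nabla\ell/\ell(x_t)$, with the same age. Let $V_t$ be the family of these vectors. Under one step of the dynamics, $v\in V_t$ is transported to $(A_{w_t}^*)^{-1}v\in V_{t+1}$. Put
\[
W_t=\max_{v_1,\dots,v_d\in V_t}|v_1\wedge\dots\wedge v_d|,
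\]
and call a maximizing tuple a \emph{maximal basis}. By Cramer's rule, every $v\in V_t$ has coefficients of modulus at most $1$ in a maximal basis.

The Macbeath region \cite{Ma} of $K_t$ at $x_t$, translated to the origin, is
\[
R_t=(K_t-x_t)\cap(x_t-K_t)=\{y:|\langle v,y\rangle|<1\text{ for all }v\in V_t\}.
\]
For a maximal basis, the parallelotope $\Pi=\{y:|\langle v_i,y\rangle|<1,\ i\le d\}$ has volume $2^d/W_t$, and $d^{-1}\Pi\subset R_t\subset\Pi$. At a deep time $\delta(K_t-K_t)\subset R_t$, so $\delta^d|K_t|\le|R_t|\le|K_t|$. Therefore
\begin{equation}\label{e:vol}
(2/d)^d\le W_t|K_t|\le(2/\delta)^d\qquad\text{at deep times.}
\end{equation}

\emph{Step 3: an old vector in a nearly maximal basis.} Let $t\ge M$ be deep, with $a_t>M$. Then $K_t$ is a proper subset of $T^MC_M(x_{t-M})$. So some constraint of age greater than $M$ vanishes at a point $y\in\overline{K_t}$. Its vector $v$ satisfies $\langle v,y-x_t\rangle=-1$, while $\delta(y-x_t)\in\overline{R_t}$. Write $v=\sum c_iv_i$ in a maximal basis. Pairing with $\delta(y-x_t)$ gives $\sum|c_i|\ge\delta$. Exchanging a suitable $v_i$ for $v$, we obtain
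\begin{equation}\label{e:basis}
v_1,\dots,v_d\in V_t,\qquad|v_1\wedge\dots\wedge v_d|\ge(\delta/d)W_t,\qquad\text{some $v_i$ has age}>M .
\end{equation}

We will choose $N=M_0<M_1<\dots<M_d=M$. The other $d-1$ ages in \eqref{e:basis} miss one of the $d$ intervals $(M_{k-1},M_k]$. Call $t\ge M$ \emph{$k$-bad} if it is deep, $\Omega_t$ holds, and there is a basis as in \eqref{e:basis} with no age in $(M_{k-1},M_k]$.

Put $\eta=\varepsilon/(4d)$. We claim that if $M_k$ is large enough in terms of $M_{k-1}$, then every interval $I=[t_0,t_0+M_k)$ with $t_0\ge0$ contains fewer than $\eta M_k$ times that are $k$-bad. The claim finishes the proof. Indeed, for $n>M$ at most $2n/M_k$ such intervals cover $[0,n)$, so there are at most $2d\eta n=\varepsilon n/2$ bad times in all.

\emph{Step 4: proof of the claim.} Suppose that $I$ contains at least $\eta M_k$ times that are $k$-bad. Fix a maximal basis of $V_{t_0}$, and let $u_1(t),\dots,u_d(t)\in V_t$ be its transport to time $t\in I$.

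At a $k$-bad time $t\in I$, let $v_1,\dots,v_j$ be the vectors of the basis with age greater than $M_k$; here $j\ge1$. They are transports of vectors of $V_{t_0}$. So they are combinations of the $u_i(t)$ with coefficients of modulus at most $1$. Expand their wedge product, and write $u_J=\bigwedge_{i\in J}u_i$. We find a set $J$ of $j$ indices, and constraints $\ell_{j+1},\dots,\ell_d$ of age at most $M_{k-1}$, such that
\[
\Delta_t:=\frac{|u_J(t)\wedge\nabla\ell_{j+1}\wedge\dots\wedge\nabla\ell_d|}{\ell_{j+1}(x_t)\cdots\ell_d(x_t)}\in\big[\delta d^{-d-1}W_t,\ W_t\big].
\]
By \eqref{e:vol}, $C^{-1}\le\Delta_t|K_t|\le C$ with $C=C(d,\delta)$. By the pigeonhole principle, the same $J$ and the same functions $\ell_i$ occur on a set $G\subset I$ of $k$-bad times with
\[
\#G\ge\eta\,2^{-d}m^{-d(M_{k-1}+2)}M_k .
\]

The sequence $(x_t,1)\in\R^{d+1}$ is outgoing. Indeed, the inverse branch sending $x_{t'}$ to $x_t$ is determined by a word of length $t'-t$. Its linear part has norm at most $1$, and its translation part has norm at most $2$ because $X$ lies in the unit ball. The sequence $\lambda^tu_J(t)\in\bigwedge^j\R^d$ is incoming, because one step of the transport has norm at most $\lambda^{-j}\le\lambda^{-1}$ on $\bigwedge^j\R^d$.

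Each $\ell_i(x_t)$ is a fixed linear functional of the first sequence. The numerator of $\Delta_t$ is $\lambda^{-t}$ times the modulus of a fixed linear functional of the second. Apply Lemma \ref{l:ramsey} to the lines representing these functionals, with $\Gamma=\Gamma(2^d,d)$. If $M_k$ is large enough, it gives $t<t'$ in $G$ with $t'-t\ge N$ and $\Delta_{t'}\le\Gamma^d\lambda^{-(t'-t)}\Delta_t$. Thus
\[
|K_{t'}|\ge C^{-2}\Gamma^{-d}\lambda^{t'-t}|K_t| .
\]
Increasing $N$ only enlarges $\Omega_t$, and $C,\Gamma$ do not depend on $N$. So we may assume from the start that $\lambda^{N/2}>C^2\Gamma^d$. Then $|K_{t'}|>\lambda^{(t'-t)/2}|K_t|$ with $N\le t'-t\le M$. This contradicts $\Omega_{t'}$.
\end{proof}

\begin{lemma}[Growth lemma]\label{l:growth}
For every $\varepsilon>0$ there is a uniform $M=M(\varepsilon)$ such that, for every $T\in\cE$, every standard pair and every $n\ge M$,
\[
\frac1n\sum_{t<n}\EE\min(\xi_t,M)\le\frac1M\qquad\Longrightarrow\qquad\frac1n\sum_{t<n}\PP(a_t>M)\le\varepsilon .
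\]
For a given standard pair, the hypothesis holds for all large $n$.
\end{lemma}

\begin{proof}
The last assertion follows from $\sum_{t<n}\xi_t\le\log(|X|/|K_0|)$.

Suppose that the implication fails for some $\varepsilon$. For each $k$ choose a map, a standard pair and a length $n_k\ge k$ violating it with $M=k$. Let $\theta$ be uniform on $\{0,\dots,n_k-1\}$ and independent of the orbit. Consider the process $(\xi_{\theta+t},a_{\theta+t})_{t\in\Z}$, defined arbitrarily when $\theta+t<0$. Its coordinates lie in the compact space $[-\infty,\infty]\times(\mathbb N\cup\{\infty\})$. Along a subsequence it converges in law to a stationary process, which we again denote by $(\xi_t,a_t)$.

For every $q$ we have $\PP(a_0>q)\ge\varepsilon$, so $\PP(a_0=\infty)\ge\varepsilon$. By \eqref{e:tail}, the negative parts of the $\xi$'s are uniformly integrable. So the hypothesis gives $\EE\min(\xi_0,R)\le0$ for every $R$. Hence $\xi_0$ is integrable and $\EE\xi_0\le0$. Let $\chi$ be the common limit of the forward and backward ergodic averages of $\xi$.

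\emph{(i) Almost surely, $\chi<\frac12\log\lambda$ implies $a_0<\infty$.} Fix $N$ and $\varepsilon'$, and take the corresponding $M$ from Lemma \ref{l:slow}. Consider the event that $a_0>M$, that $\xi_{-M},\dots,\xi_{-1}$ are finite, and that $\xi_{-u}+\dots+\xi_{-1}<\frac u2\log\lambda$ for all $N\le u\le M$. It is open, so its probability is at most $\varepsilon'$. As $\varepsilon'$ is arbitrary,
\[
\PP\big(a_0=\infty,\ \ \xi_{-u}+\dots+\xi_{-1}<\tfrac u2\log\lambda\text{ for all }u\ge N\big)=0 .
\]
Taking the union over $N$ proves (i).

\emph{(ii) Almost surely, $a_0<\infty$ implies $\chi=0$.} Before the limit, among any $2m^q+1$ times of level $q$ there are two, $t<t'$, with $K_t=K_{t'}$. For them $\xi_t+\dots+\xi_{t'-1}=0$. For a fixed tuple of times, the failure of this property with finite $\xi$'s is an open event. So the property holds almost surely in the limit. On $\{a_0=q\}$, Poincar\'e recurrence gives infinitely many positive times of level $q$. If $\chi\ne0$, the partial sums of $\xi$ take infinitely many values at these times, which is impossible.

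By (i) and (ii), $\chi\ge0$ almost surely. Since $\EE\chi\le0$, we get $\chi=0$ almost surely. Now (i) gives $a_0<\infty$ almost surely, a contradiction.
\end{proof}

From now on $M(\varepsilon)$ denotes the constant of Lemma \ref{l:growth}, and we put
\[
M_*=M(1/2),\qquad N_*=4m^{M_*}.
\]

\section{The proof of Theorem \ref{t:count}}\label{s:p1}

\subsection{Stationary processes on the tower}

Let $\cD=\bigcup_q\cD_q$. The Hofbauer tower is the set of pairs $(x,D)$ with $x\in D\in\cD$, with the map $\hat T(x,D)=(Tx,T(D\cap P_i))$ for $x\in P_i$. A probability measure on the tower is \emph{standard} if its conditional measure on each $D$ of positive mass has a standard density.

An invariant standard measure defines a two-sided stationary process $(K_t,w_t)_{t\in\Z}$. We write $\sigma$ for the shift, and $\PP$ for the law of the process. Let $\cF_u$ be generated by $K_t$, $t\le u$, and $w_t$, $t<u$. Let $\cF^+$ be generated by $(K_t,w_t)$, $t\ge0$, or equivalently by $(x_0,K_0)$. Levels are defined as before, without the restriction $q\le t$.

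We record three properties. First, apply Lemma \ref{l:growth} to the standard pair on each $D$, let $n\to\infty$, and average over $D$. By stationarity,
\begin{equation}\label{e:tight}
\PP(a_0>M(\varepsilon))\le\varepsilon .
\end{equation}
Second, given $K_{-q},w_{-q},\dots,w_{-1}$, the point $x_0$ has a standard density on $K_0$. Any two standard densities on $K_0$ differ by a factor at most $\tau^2$. Letting $q\to\infty$, we obtain
\begin{equation}\label{e:qm}
\PP(A\cap B\mid K_0)\ge\tau^{-2}\,\PP(A\mid K_0)\,\PP(B\mid K_0),\qquad A\in\cF_0,\ B\in\cF^+ .
\end{equation}
Third, let $q'\ge q$ and condition on $K_{-q'},w_{-q'},\dots,w_{-1}$. Then $x_{-q}$ has a standard density conditioned on $K_{-q}\cap C_q(x_{-q})$. This is within a factor $\exp(H'\lambda^{-\alpha q})$ of the uniform density on that set, whatever $q'$ is. By martingale convergence there is a uniform $C$ such that
\begin{equation}\label{e:mem}
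\big|\EE(F\mid\cF_0)-\EE(F\mid K_{-q},w_{-q},\dots,w_{-1})\big|\le C\lambda^{-\alpha q}
\end{equation}
for every $\cF^+$-measurable $F$ with $|F|\le1$.

\begin{lemma}\label{l:inv}
Let $(K_t,w_t)_{t\in\Z}$ be any stationary process on a countable alphabet that satisfies \eqref{e:qm}. For each $p\ge1$, every $\sigma^p$-invariant event is determined by $K_0$, up to a null set.
\end{lemma}

\begin{proof}
Approximate the invariant event $A$ by events depending on finitely many coordinates, and shift these by multiples of $p$. This shows that $A$ belongs to both $\cF_0$ and $\cF^+$, up to null sets. Taking $B=A^c$ in \eqref{e:qm} gives $\PP(A\mid K_0)\in\{0,1\}$.
\end{proof}

In particular, an invariant standard measure is a countable convex combination of ergodic standard measures. Each of these projects to an ergodic ACIM of $T$.

\subsection{Lifting and counting}

The \emph{basin} of a measure is the set of points whose empirical measures converge weakly to it.

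\begin{lemma}\label{l:lift}
Every ACIM of $T$ is the projection of an invariant standard measure. If the ACIM is ergodic, the lift can be chosen ergodic.
\end{lemma}

\begin{proof}
Start from the uniform density on a piece $P_i$, and average the laws of $(x_t,K_t)$ over $t<n$. By Lemma \ref{l:growth}, for large $n$ the average gives mass at least $1-\varepsilon$ to the finite set $\cD_{M(\varepsilon)}$. Its conditional densities are standard. By compactness, a subsequence converges in total variation to an invariant standard measure $\hat\mu_i$. If $Y=T^{-1}Y$ up to a null set, the projection of $\hat\mu_i$ gives $Y$ the mass $|Y\cap P_i|/|P_i|$.

The ergodic components of all the $\hat\mu_i$ project to countably many ergodic ACIMs. Let $Y$ be the complement of the union of their basins. The last formula gives $|Y|=0$. So every ACIM is carried by these basins. By the ergodic theorem it is a convex combination of these ergodic ACIMs, and each of them has an ergodic standard lift.
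\end{proof}

\begin{proof}[Proof of Theorem \ref{t:count}]
Let $\nu$ be an ergodic ACIM of $T^p$, and suppose that there are $p'$ distinct measures among the $T^i_*\nu$. Each is an ergodic ACIM of $T^p$, and their average is an ACIM of $T$. Lift this average by Lemma \ref{l:lift}.

For each of the $p'$ measures, consider the event that $x_0$ lies in its $T^p$-basin. These events are disjoint and $\sigma^p$-invariant, and each has probability $1/p'$. By Lemma \ref{l:inv} they are determined by $K_0$. By \eqref{e:tight}, $\PP(K_0\in\cD_{M_*})\ge1/2$. Since standard densities are positive, at least $p'/2$ of the basins contain, up to a Lebesgue null set, an element of $\cD_{M_*}$.

This holds for each $T_*$-orbit of ergodic ACIMs of $T^p$, and different measures have disjoint basins. So there are at most $2\#\cD_{M_*}\le N_*$ such measures.
\end{proof}

\section{The proof of Theorem \ref{t:limit}}\label{s:p2}

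\subsection{The limit process}

Lift each $\mu_n$ by Lemma \ref{l:lift}, ergodically if $\mu_n$ is ergodic. To compare the different towers, order the finite words in $\{1,\dots,m\}$ by length and then lexicographically. The \emph{name} of a domain in the tower of $T_n$ is the first word whose cylinder $C$, of length $q$, has this domain as its image $T_n^qC$. From now on $D$ denotes a name, and $D_n$ the domain of $T_n$ with this name. We write $K_t=D$ when $K_t$ has the name $D$.

We thus have stationary laws $\PP_n$ on one countable alphabet. The name of $K_0$ has length at most $a_0$, so by \eqref{e:tight} these laws are tight. Pass to a subsequence converging to a stationary law $\PP$. Since the alphabet is countable, finite-dimensional marginals converge in total variation.

Inequality \eqref{e:qm} passes to the limit for events depending on finitely many coordinates, and then extends to all events by approximation. By Lemma \ref{l:inv}, the names of positive $\PP$-probability split into \emph{classes} $\cC_1,\cC_2,\dots$ such that the events $\{K_0\in\cC_j\}$ are the ergodic components of $\PP$. Put $\pi_j=\PP(K_0\in\cC_j)$.

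\begin{lemma}
The number $r$ of classes is at most $N_*$.
\end{lemma}

\begin{proof}
Let $D\in\cC_j$, and let $\theta_L$ be the last time $t\le L$ with $K_t=K_0$. Under $\PP(\,\cdot\mid K_0=D)$ the visits to $D$ have a positive frequency, so $\theta_L/L\to1$ almost surely. Choose $L\ge M_*$ with $\EE(L-\theta_L\mid K_0=D)<L/M_*^2$. The same inequality holds for $\PP_n$ when $n$ is large. For $T_n$ we have $\sum_{t<\theta_L}\xi_t=0$, and so
\[
\sum_{t<L}\min(\xi_t,M_*)\le M_*(L-\theta_L).
\]
Thus Lemma \ref{l:growth} applies, with length $L$, to the standard pair on $D_n$. Averaged over $t<L$, the conditional probability that $K_t$ has a name of length at most $M_*$ is at least $1/2$. This passes to the limit, so $\cC_j$ contains such a name. There are at most $2m^{M_*}$ such names.
\end{proof}

Put $\zeta_t=j$ if $K_t\in\cC_j$, and $\zeta_t=1$ if $K_t$ lies in no class. Then
\begin{equation}\label{e:zeta}
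\PP_n(\zeta_0=j)\to\pi_j,\qquad\PP_n(\zeta_1\ne\zeta_0)\to0 .
\end{equation}

Norms of functions indexed by $n$ are taken with respect to $\PP_n$. Call a sequence $h_n$ with $|h_n|\le1$ \emph{local} if for every $\varepsilon>0$ there are $q$ and functions $h_n'$ of $(K_t,w_t)_{|t|\le q}$, with $|h'_n|\le1$, such that $\limsup_n\|h_n-h_n'\|_1\le\varepsilon$.

\begin{lemma}\label{l:local}
If $h_n$ is local, then
\[
\lim_{L\to\infty}\limsup_{n\to\infty}\Big\|\frac1L\sum_{t<L}h_n\circ\sigma^t-\EE_n(h_n\mid\zeta_0)\Big\|_1=0 .
\]
\end{lemma}

\begin{proof}
The expression inside the norm is linear in $h_n$, and its norm is at most $2\|h_n\|_1$. By locality and tightness, $h_n$ is approximated by combinations, with bounded coefficients, of the indicators of finitely many fixed finite blocks. For one such indicator, the norm converges as $n\to\infty$ to the same quantity for $\PP$. That quantity tends to zero as $L\to\infty$ by the ergodic theorem.
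\end{proof}

\subsection{The almost invariant sets}

Let $\mu_{n,D}$ and $\mu_{n,j}$ be the images under $x_0$ of $\PP_n$ restricted to $\{K_0=D\}$ and to $\{\zeta_0=j\}$, respectively. We show that different classes live on asymptotically disjoint parts of $X$.

Let $D,D'$ lie in different classes, and let $M=M(\varepsilon)$. If $C_M(x)\subset D_n\cap D_n'$, then $\hat T_n^M(x,D_n)=\hat T_n^M(x,D_n')$. So along one of these two orbits $\zeta_M\ne\zeta_0$. By \eqref{e:level}, \eqref{e:tight} and \eqref{e:zeta}, the minimum of the two measures satisfies
\[
(\mu_{n,D}\wedge\mu_{n,D'})(X)\le\PP_n(a_M>M)+\PP_n(\zeta_M\ne\zeta_0)\le\varepsilon+o(1).
\]
Hence this mass tends to zero. Finitely many names in the classes carry all but an arbitrarily small mass, so $(\mu_{n,i}\wedge\mu_{n,j})(X)\to0$ for $i\ne j$.

Let $z_n(x)$ be the least $j$ maximizing the density of $\mu_{n,j}$ at $x$, and put $X_{n,j}=\{z_n=j\}$. Then
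\begin{equation}\label{e:z}
\PP_n\big(z_n(x_0)\ne\zeta_0\big)\le\sum_{i\ne j}(\mu_{n,i}\wedge\mu_{n,j})(X)\to0 .
\end{equation}

Pass to a subsequence along which, for every name $D$ in a class, $\mu_{n,D}$ converges weakly to a measure $\mu_D$, and $\overline{D_n}$ converges to a compact convex set $D_\infty$. Put $\nu_j=\pi_j^{-1}\sum_{D\in\cC_j}\mu_D$. Part (a) follows from \eqref{e:zeta} and \eqref{e:z}. For continuous $f$ with $|f|\le1$, the sequence $f(x_0)$ is local, because $\operatorname{diam}C_q\le\lambda^{-q}$. So (b) follows from Lemma \ref{l:local}.

\subsection{The limit measures}

Call $(D,i,D')$ a \emph{transition} if $\PP(K_0=D,\,w_0=i,\,K_1=D')>0$. For large $n$ we then have
\begin{equation}\label{e:trans}
D_n'=T_n(D_n\cap P_{n,i}),\qquad|D_n\cap P_{n,i}|\ge c|D_n|,
\end{equation}
with $c>0$ independent of $n$.

A convex subset of $D_n$ with a proportion at least $c$ of its volume contains a translate of $c'D_n$, where $c'=c'(c,d)>0$. To see this, use John's theorem to place $D_n$ between balls of radii $1$ and $d$; the subset then has inradius bounded below. Since $T_n$ expands, \eqref{e:trans} gives $\dim D'_\infty\ge\dim D_\infty$. By stationarity, equality holds for every transition. So $k=\dim D_\infty$ is constant on each class $\cC_j$.

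\emph{The case $k=d$.} The densities of $\mu_{n,D}$ are uniformly bounded and equicontinuous on $D_n$, and $|D_n\triangle D_\infty|\to0$. So $\mu_{n,D}\to\mu_D$, and hence $\mu_n(\,\cdot\mid X_{n,j})\to\nu_j$, in total variation. Recall that $T_n^t\to T^t$ almost everywhere. By (a), $\nu_j$ is $T$-invariant. By (b), the Birkhoff averages under $T$ of every continuous function converge to a constant in $L^1(\nu_j)$, so $\nu_j$ is ergodic. Different extended states have mutually singular measures, since the sets $X_{n,j}$ are disjoint.

\emph{The case $k<d$.} We use the Rogers--Shephard inequality \cite{RS}. For a convex body $K$ and a $k$-dimensional subspace $E$, the $k$-volume of the projection of $K$ to $E$, multiplied by the largest $(d-k)$-volume of a section of $K$ parallel to $E^\perp$, is at most $\binom dk|K|$.

Project $\mu_{n,D}$ orthogonally to the affine hull of $D_\infty$. The $k$-volume of the projection of $D_n$ converges to that of $D_\infty$, which is positive. So the projected measures have densities bounded uniformly in $n$. Their weak limit is $\mu_D$. Thus $\mu_D$ is bounded by a multiple of $k$-dimensional Hausdorff measure on $D_\infty$.

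Suppose that $\nu_j(S)=0$. Fix $D\in\cC_j$ and $t\ge1$, and let $\iota_n\to0$ be the inradius of $D_n$. The distances $\varrho_u=\dist(x_u,\partial K_u)$ satisfy
\[
\varrho_{u+1}\ge\lambda\min\big(\varrho_u,\dist(x_u,S_n)\big).
\]
Condition on $K_0=D$. Since $\nu_j(S)=0$, with probability tending to one we have $\dist(x_u,S_n)\ge\lambda^t\iota_n$ for all $u<t$. In that case $\varrho_t\ge\lambda^t\varrho_0$. If also $K_t=D$, then $\varrho_0\le\lambda^{-t}\iota_n$. Shrinking $D_n$ towards the center of an inscribed ball shows that this last event has conditional probability at most $\tau d\lambda^{-t}$. Hence $\PP(K_t=D\mid K_0=D)\le\tau d\lambda^{-t}$. This is summable in $t$, which contradicts Poincar\'e recurrence. Part (c) is proved.

\emph{Interval maps.} Let $d=1$ and $k=0$, so that each $D_\infty$ with $D\in\cC_j$ is a point. By recurrence, every transition lies on a cycle of transitions. By \eqref{e:trans}, a transition satisfies $|D_n'|\ge c|D_n|\inf_{P_{n,i}}|T_n'|$. Multiplying around the cycle and using the distortion bound, we see that the derivative of this branch is bounded in $n$. Along a subsequence, its graph therefore converges to the graph of a continuous function $T_i$ on the limit piece, which may be a point. Then $D'_\infty=T_i(D_\infty)$.

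If $D_\infty\notin S$, then $D_n$ lies in a single piece for large $n$. In that case $D'_\infty=T(D_\infty)$ and $|D_n'|\ge\lambda|D_n|$. So every cycle contains a name with $D_\infty\in S$. Consequently each point $D_\infty$ lies on a $T$-orbit segment that starts at some $T_i(x)$ with $x\in S$ and ends at its first visit to $S$. Since $S$ is finite, there are finitely many such segments. If no piece collapses, the values $T_i(x)$ are one-sided limits of $T$. This proves (d). \qed

\section{The proof of Theorem \ref{t:markov}}\label{s:p3}

By \eqref{e:z} and stationarity, we may replace $z_n(x_u)$ by $\zeta_u$ throughout.

\subsection{Slow observables}

Fix $s_n\to\infty$ and put
\[
\omega_n(h,\delta)=\max_{0\le u\le\delta s_n}\|h\circ\sigma^u-h\|_2 .
\]
A sequence $h_n$ is \emph{slow} if $\lim_{\delta\to0}\limsup_n\omega_n(h_n,\delta)=0$. A set $J\subset\{1,\dots,r\}$ is slow if $1_J(\zeta_0)$ is slow.

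Pass to a subsequence along which $\omega_n(1_J(\zeta_0),\delta)$ converges for all $J$ and all rational $\delta>0$. Passing to further subsequences then does not change which sets are slow. The slow sets form an algebra. Let $\cP$ be the partition into its atoms, and let $Z_u\in\cP$ be the block containing $\zeta_u$.

\begin{lemma}\label{l:markov}
Let $F_n$ be slow and $\cF^+$-measurable, with $|F_n|\le1$. Then
\[
\|\EE_n(F_n\mid\cF_0)-\EE_n(F_n\mid Z_0)\|_2\to0 .
\]
\end{lemma}

\begin{proof}
Put $h_n=\EE_n(F_n\mid\cF_0)$. We first show that $h_n$ is slow. For $u\ge0$ let $g=\EE_n(F_n\mid\cF_u)$ and $\eta=\|F_n\circ\sigma^u-F_n\|_2$. Since $h_n\circ\sigma^u=\EE_n(F_n\circ\sigma^u\mid\cF_u)$, we have $\|g-h_n\circ\sigma^u\|_2\le\eta$. By stationarity, $\|g\|_2\le\|h_n\|_2+\eta$. As $h_n$ is an orthogonal projection of $g$,
\[
\|g-h_n\|_2^2=\|g\|_2^2-\|h_n\|_2^2\le2\eta .
\]
Thus $\|h_n\circ\sigma^u-h_n\|_2\le\eta+\sqrt{2\eta}$, and $h_n$ is slow.

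In particular $\|h_n\circ\sigma-h_n\|_2\to0$. By \eqref{e:mem}, $h_n$ is also local. Lemma \ref{l:local} now gives $\|h_n-b_n(\zeta_0)\|_2\to0$, where $b_n(j)=\EE_n(h_n\mid\zeta_0=j)$.

Let $b$ be a limit point of the vectors $b_n$. Then $b(\zeta_0)$ is slow along a subsequence. So the level sets of $b$ are slow, and $b$ is constant on the blocks of $\cP$. Hence the $L^2$ distance from $h_n$ to the functions of $Z_0$ tends to zero. The closest such function is $\EE_n(h_n\mid Z_0)=\EE_n(F_n\mid Z_0)$.
\end{proof}

\subsection{Proof of part (a)}

For $J,J'\in\cP$ let $p_n(t)_{JJ'}=\PP_n(Z_{\lfloor ts_n\rfloor}=J'\mid Z_0=J)$. The blocks are slow, so these functions of $t$ are asymptotically equicontinuous. Along a subsequence they converge locally uniformly to a continuous family of stochastic matrices $p(t)$, with $p(0)=I$.

Let $u_n\ge0$ be integers with $u_n/s_n\to t$. By stationarity the indicators of $\{Z_{u_n}=J'\}$ form a slow sequence. So Lemma \ref{l:markov} gives
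\[
\big\|\PP_n(Z_{u_n}=J'\mid\cF_0)-p(t)_{Z_0J'}\big\|_2\to0 .
\]
Let $0=t_0<t_1<\dots<t_k$. Successive conditioning yields
\[
\PP_n\big(Z_{\lfloor t_is_n\rfloor}=J_i\text{ for }0\le i\le k\big)\to\pi_{J_0}\prod_{i=1}^kp(t_i-t_{i-1})_{J_{i-1}J_i}.
\]
Summing over an intermediate state shows that $p$ is a semigroup. Hence $p(t)=e^{tQ}$ for a Markov generator $Q$, and $(\pi_J)$ is stationary for it. This proves (i) of Definition \ref{d:emerge}.

For (ii) we show that the process averages within each block. Let $g$ be a function on $\{1,\dots,r\}$ with $\sum_{j\in J}\pi_jg(j)=0$ for all $J\in\cP$, and put $\bar g_L=L^{-1}\sum_{u<L}g(\zeta_u)$. We claim that
\begin{equation}\label{e:avg}
\|\bar g_{L_n}\|_2\to0\qquad\text{whenever }L_n/s_n\to t\in(0,\infty).
\end{equation}
The sequence $\bar g_{L_n}$ is slow, bounded and $\cF^+$-measurable, and $\EE_n(g(\zeta_0)\mid Z_0)\to0$. So Lemma \ref{l:markov} gives $\EE_n[g(\zeta_0)\bar g_{L_n}]\to0$ for every such sequence $L_n$. By stationarity,
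\[
\EE_n\bar g_L^{\,2}=\frac2{L^2}\sum_{v=1}^Lv\,\EE_n[g(\zeta_0)\bar g_v]-\frac1L\EE_n\,g(\zeta_0)^2 .
\]
Dominated convergence in the variable $v/L_n$ proves \eqref{e:avg}.

Now let $f\in C(X)$ and $t>0$, and consider $s_n^{-1}\sum_{u<ts_n}f(x_u)$. Cut the sum into segments of a large fixed length. By Lemma \ref{l:local} and \eqref{e:zeta}, replacing $f(x_u)$ by $\nu_{\zeta_u}(f)$ changes it by $o(1)$ in $L^1$. By \eqref{e:avg}, we may further replace $\nu_{\zeta_u}(f)$ by $\nu_{Z_u}(f)$. Since the blocks are slow, the resulting sum is close in $L^1$ to a Riemann sum of small fixed mesh, for all large $n$. So (i) gives convergence of the finite-dimensional distributions in (ii). The paths are uniformly Lipschitz up to an error $O(1/s_n)$, which gives tightness. \qed

\subsection{Proof of part (b)}

Put $s_n^{(0)}=1$ and $\kappa=\frac12\min_j\pi_j^2$. Suppose that $s_n^{(a-1)}$ and $\cP_{a-1}$ have been constructed, and that $\cP_{a-1}$ has at least two blocks. Let $e_n(u)$ be the $\PP_n$-probability that $\zeta_0$ and $\zeta_u$ lie in different blocks of $\cP_{a-1}$. For every $C$,
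\begin{equation}\label{e:frozen}
\max\big\{e_n(u):u\le Cs_n^{(a-1)}\big\}\to0 .
\end{equation}
For $a=1$ this follows from \eqref{e:zeta}. For $a>1$ it follows from the locally uniform convergence of $p_n$ on the previous scale. Here we use that a finite Markov process with a positive stationary distribution has closed communicating classes.

Since $\PP_n$ is ergodic, the Ces\`aro limit of $e_n(u)$ in $u$ is $1-\sum_{J\in\cP_{a-1}}\PP_n(\zeta_0\in J)^2$. This exceeds $\kappa$ for large $n$. So
\[
s_n=s_n^{(a)}=\min\{u:e_n(u)\ge\kappa\}
\]
is finite, and $s_n^{(a-1)}\ll s_n$ by \eqref{e:frozen}. Apply part (a) on this scale. We claim that the resulting partition $\cP$ equals $\cP_{a-1}$.

First, every slow set is a union of blocks of $\cP_{a-1}$. This is trivial for $a=1$. For $a>1$, a set that is slow on the scale $s_n$ is slow on the previous scale, and the process emerging there never leaves it. So it is a union of communicating classes of that process.

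Next, suppose that a block $J'$ of $\cP$ strictly contains a block $J$ of $\cP_{a-1}$. Apply \eqref{e:avg} to $g=1_J-(\pi_J/\pi_{J'})1_{J'}$. It gives $\EE_n[1_J(\zeta_0)\bar g_{s_n}]\to0$. But $e_n(u)<\kappa$ for $u<s_n$. So, uniformly in these $u$,
\[
\EE_n[1_J(\zeta_0)g(\zeta_u)]\ge\pi_J-\kappa-\frac{\pi_J^2}{\pi_{J'}}-o(1)=\frac{\pi_J(\pi_{J'}-\pi_J)}{\pi_{J'}}-\kappa-o(1)\ge\kappa-o(1).
\]
This contradiction proves the claim.

Finally, $e_n(s_n)\ge\kappa$, so the generator on the scale $s_n$ is not zero. Its communicating classes define a partition $\cP_a$ strictly coarser than $\cP_{a-1}$. The construction stops after at most $r-1$ steps. \qed

\begin{proof}[Proof of Corollary \ref{c:q2}]
By Theorem \ref{t:limit} there is at most one extended state, and its weight is $\beta$. The other states are localized, which gives the form of the limit. Suppose that $0<\beta<1$. Take the first $a$ in Theorem \ref{t:markov}(b) for which the extended state does not form a block of $\cP_a$ by itself. The process on the scale $s_n^{(a)}$ has the required properties. Conversely, if such a process emerges, there are both an extended state and a localized one. Both have positive weight, so $0<\beta<1$.
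\end{proof}

\section{Examples}\label{s:ex}

\emph{Every dimension occurs.} Take piecewise linear W-shaped maps whose ACIMs converge to $\beta\mu+(1-\beta)\delta_{1/2}$ with $0<\beta<1$, as in \cite{LGBPE,Li}. After rescaling, their $d$-fold products satisfy (C0)--(C2). The product measures are ACIMs, and they converge to $(\beta\mu+(1-\beta)\delta_{1/2})^{\otimes d}$. This measure has a nonzero $k$-dimensional part for every $0\le k\le d$. So all the dimensions allowed in Theorem \ref{t:limit}(c) appear in a single sequence.

\emph{The bound $N_*$ must depend on $\lambda$, even for $p=1$.} If the slope $s$ of a tent map satisfies $\sqrt2<s^{2^k}\le2$, its ACIM lives on $2^k$ cyclically permuted intervals. The product of this map with itself has four rectangular pieces and at least $2^k$ ergodic ACIMs.

\emph{Finite smoothness does not suffice for $d\ge2$.} For every finite $r$ there are piecewise $C^r$ expanding maps in higher dimension with infinitely many ergodic ACIMs \cite{Bu01}. So the affine hypothesis in (C1) cannot be replaced by a $C^r$ bound.

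\section{Conclusions and questions}\label{s:con}

In the class $\cE$, mass becomes singular in the limit only by being held in finitely many almost invariant sets that collapse to lower dimension. For ergodic $\mu_n$, any coexistence of limit states is governed by jump Markov processes. On the interval, this shows that the mechanism proposed by Keller is the only one, once invariant neighborhoods are replaced by almost invariant sets and periodic critical orbits by finite unions of critical cycles.

Our conclusions are less precise than those of \cite{BK} in three respects. We give no formula for the time scales or the rates, and we must pass to subsequences, since an arbitrary sequence can alternate between different behaviors. We prove convergence of finite-dimensional distributions and of Birkhoff sums, but not of individual holding times or diffusion coefficients. Finally, we work with the stationary process, so states of vanishing $\mu_n$-mass are not seen. By Theorem \ref{t:limit}(c), however, the process may also be started from the limit ACIM of any extended state.

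The constant $N_*$ comes from an iterated pigeonhole argument followed by a compactness argument, and we have no useful estimate for it.

\begin{question}
For fixed $d$, is the number of ergodic ACIMs of a piecewise affine map in $\cE$ bounded by a polynomial in $m$ and $1/\log\lambda$?
\end{question}

The proof of Lemma \ref{l:slow} uses the convexity of the sets $K_t$ and the linearity of the transport of constraints.

\begin{question}
Do Theorems \ref{t:count}--\ref{t:markov} hold for compact real-analytic families of piecewise analytic expanding maps, with subanalytic sets in place of convex sets?
\end{question}

\end{document}
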